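\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Coherency for algebras and monoids]{Coherency properties for one-relator algebras and cancellative monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Coherency, One-relator algebra, Division ring, Cancellative monoid, Right congruence}
\subjclass[2020]{16P70, 16S15, 16K40, 20M05, 20M30}

\begin{abstract}
A ring is \emph{right coherent}, and a monoid is \emph{weakly right coherent}, when its finitely generated right ideals are finitely presented. We show that an algebra with one defining relation is left and right coherent, and embeds in a division ring, whenever the leading form of the relation is irreducible. So Piontkovski's conjecture, that graded one-relator algebras are graded coherent, holds for all domains. We also show that the conjecture is false in general, because the monoid $\la a,b\mid aaba=abab\ra$ is not weakly right coherent. Finally, in answer to a question of Brookes, Gould and Ru\v{s}kuc, we construct a cancellative monoid which lies in no monoid that is both left and right coherent.
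\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Coherency asks that finitely generated substructures be finitely presented. A ring is \emph{right coherent} if this holds for its right ideals, or equivalently for the submodules of its finitely presented right modules \cite{chase}. For a monoid $S$ the two versions differ \cite{gould,BGR}. The condition on right ideals is called \emph{weak right coherency}, and the condition on subacts of finitely presented right $S$-acts is called \emph{right coherency}. A graded algebra is \emph{right graded coherent} if the condition holds for its homogeneous right ideals. Each notion has a left-handed dual.

Free groups, free algebras and free monoids are all coherent, the last by \cite{GHR}. The next case is that of one defining relation. Baumslag conjectured that finitely generated subgroups of one-relator groups are finitely presented. Jaikin-Zapirain and Linton \cite{JL} proved this, and showed that the group algebras are coherent in characteristic zero. In 2006 Piontkovski made the analogous conjecture that every graded algebra with one defining relation is graded coherent \cite[Conjecture 1.1]{pion}. He proved it for quadratic relations and for regular algebras of global dimension two. Some results on coherency of graded Lie algebras, including certain one-relator ones, appear in \cite{KM}. To our knowledge the conjecture has remained open.

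In the negative direction, Brookes, Gould and Ru\v{s}kuc \cite{BGR} found an inverse monoid contained in no left or right coherent monoid, and Gould and Johnson \cite{GJ} found further forbidden configurations. The paper \cite{BGR} closes by asking for configurations that apply to other classes, and above all to cancellative monoids.

We settle both the conjecture and this question. In each case the answer turns on cancellation. The following combines Theorems~\ref{thm:coh}, \ref{thm:counter} and \ref{thm:C} with Proposition~\ref{prop:onesided}. The letters of $X$ may have any positive integer degrees, and the \emph{leading form} of a polynomial is its homogeneous component of highest degree.

\begin{mainthm}
Let $k$ be a field and $X$ a finite set.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=10mm]
\item If the leading form of $r\in k\la X\ra$ is irreducible, then $k\la X\ra/(r)$ is left and right coherent and embeds in a division ring.
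\item The monoid $\la a,b\mid aaba=abab\ra$ is not weakly right coherent, and the graded one-relator algebra $k\la a,b\ra/(aaba-abab)$ is not right graded coherent.
\item There is a cancellative monoid $C$ such that no monoid containing $C$ is both left and right coherent, and no cancellative monoid containing $C$ is either. However, every cancellative monoid embeds in a right coherent monoid, and in a left coherent monoid.
\end{enumerate}
\end{mainthm}

Part (i) is the principal result. It applies to every graded one-relator algebra without zero divisors, and to the enveloping algebra of every finitely generated one-relator Lie algebra. It also gives the analogue of Baumslag's conjecture for graded Lie algebras (Corollary~\ref{cor:lie}).

The last step in the proof of (i) is due to Jaikin-Zapirain and Linton \cite{JL}: a ring of global dimension two is coherent if it embeds in a division ring whose flat dimension over it is at most one. For torsion-free one-relator groups an embedding in a division ring was already available from Lewin and Lewin \cite{LL}. Our main task is to construct one for algebras. We use sequences of matrices which solve the multilinearised relation and can be prolonged in both directions. These are a matrix version of the point modules of Artin, Tate and Van den Bergh \cite{ATV}.

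Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:chains} we study these sequences of matrices, and in Section~\ref{sec:coh} we prove (i). Part (ii) is proved in Section~\ref{sec:counter} and part (iii) in Section~\ref{sec:canc}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Acts and right congruences}\label{ss:acts}
Let $S$ be a monoid. A \emph{right $S$-act} is a set on which $S$ acts on the right. It is \emph{finitely presented} if it is the quotient of a finitely generated free act by a finitely generated congruence; this does not depend on the finite generating set chosen. The right congruence on $S$ generated by $Y\subseteq S\times S$ is written $\la Y\ra$. Two elements are related by $\la Y\ra$ exactly when they are joined by a finite sequence of steps $cs\to c's$, where $s\in S$ and $(c,c')$ or $(c',c)$ lies in $Y$.

For an element $a$ of a right $S$-act, put $\ann(a)=\{(u,v)\in S\times S\mid au=av\}$. The act $aS$ is finitely presented if and only if this right congruence is finitely generated. By \cite[Corollary 3.4]{gould}, $S$ is right coherent if and only if $\ann(a\rho)$ and $(a\rho)S\cap(b\rho)S$ are finitely generated for all $a,b\in S$ and all finitely generated right congruences $\rho$.

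\subsection{Monoid algebras}\label{ss:alg}
A finitely generated $S$-act $B$ is finitely presented if and only if the $kS$-module $kB$ is. Indeed, write $B=A/\rho$ with $A$ free of finite rank. The kernel of $kA\to kB$ is spanned by the differences $a-b$ with $(a,b)\in\rho$, and the differences coming from $Y\subseteq\rho$ generate it as a module exactly when $Y$ generates $\rho$. In particular, if $kS$ is right coherent then so is $S$.

\subsection{Free algebras}\label{ss:free}
Throughout, $F=k\la X\ra$, with $X$ finite and each letter of positive integer degree. We write $F_l$ for the component of degree $l$, and $\bar f$ for the leading form of $f$. Unadorned tensor products are over $k$. A homogeneous element $f$ of positive degree has unique expressions
\[
f=\sum_{x\in X}xf_x=\sum_{x\in X}f^xx .
\]
It is \emph{irreducible} if it is not a product of two elements of positive degree; such factors would have to be homogeneous. The symbol $\sum_{uxv\in f}$ denotes a sum over all triples $(u,x,v)$, with $u,v$ words and $x\in X$, in which each summand is multiplied by the coefficient of $uxv$ in $f$.

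\subsection{Division rings}\label{ss:div}
The \emph{inner rank} of a matrix $T$ over $F$ is the least $s$ such that $T=T_1T_2$, where $T_1$ has $s$ columns. We use three standard facts.
\begin{enumerate}[label=\textup{(D\arabic*)},leftmargin=12mm]
\item\label{D1} If $k$ is algebraically closed and $T$ has inner rank $s$, then for some $m\geq1$ there is a $k$-algebra homomorphism $F\to M_m(k)$ taking $T$ to a matrix of rank $sm$. This is due to Amitsur and Cohn; see \cite{amitsur}, \cite[Chapter 7]{cohn} and the account in \cite{GGOW}.
\item\label{D2} If $D$ is a division $k$-algebra, then the coproduct $D*_kk\la z_1,\dots,z_n\ra$ embeds in its universal division ring of fractions, to which each of its automorphisms extends \cite[Chapters 2 and 7]{cohn}.
\item\label{D3} A domain satisfying a polynomial identity is an Ore domain \cite{rowen}.
\end{enumerate}

Let $\sigma$ be a $k$-automorphism of a division $k$-algebra $D$. The series $\sum_{i\leq n}a_it^i$, multiplied by the rule $ta=\sigma(a)t$, form a division ring $Q=D((t^{-1};\sigma))$. The degree of a non-zero series is its highest exponent. A $k$-algebra homomorphism $\phi:F\to Q$ is \emph{filtered} if $\deg\phi(x)\leq\deg x$ for all $x\in X$. It then induces a graded homomorphism $\bar\phi:F\to D[t;\sigma]$, which sends $f\in F_l$ to the term of degree $l$ in $\phi(f)$.

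\subsection{The relation sequence}\label{ss:seq}
Let $R=F/(r)$, and let $V$ be the vector space with basis $X$. For a right $R$-module $N$ and a left $R$-module $L$, define
\[
\partial_{N,L}:N\otimes L\to N\otimes V\otimes L,\qquad n\otimes l\mapsto\sum_{uxv\in r}nu\otimes x\otimes vl .
\]
There is an exact sequence of $R$-bimodules
\begin{equation}\label{eq:res}
R\otimes R\xrightarrow{\ \partial_{R,R}\ }R\otimes V\otimes R\longrightarrow R\otimes R\longrightarrow R\longrightarrow0;
\end{equation}
see \cite{lewin,dicks}. All its terms are free on each side, so it splits as a sequence of left modules, and as a sequence of right modules.

\section{Regular chains}\label{sec:chains}

In this section $k$ is algebraically closed, every letter has degree one, and $r$ is homogeneous and irreducible of degree $d\geq2$. Our objective is the following.

\begin{prop}\label{prop:graded}
There exist a division $k$-algebra $D$, a $k$-automorphism $\sigma$ of $D$, and a graded homomorphism $F\to D[t;\sigma]$ with kernel $(r)$.
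\end{prop}

A \emph{chain} of length $N$ over a $k$-algebra $E$ is a sequence $P=(P_1,\dots,P_N)$ of maps $P_i:X\to E$. For a word $u=x_1\cdots x_l$ and $1\leq i\leq N-l+1$, put
\[
u[i]=P_i(x_1)P_{i+1}(x_2)\cdots P_{i+l-1}(x_l),
\]
and define $f[i]$ for $f\in F_l$ by linearity. We call $P$ \emph{regular} if:
\begin{enumerate}[label=\textup{(RC\arabic*)},leftmargin=15mm]
\item\label{R1} $r[i]=0$ for $1\leq i\leq N-d+1$;
\item\label{R2} the column $(r_x[i])_{x\in X}$ has a left inverse over $E$, for $1\leq i\leq N-d+2$;
\item\label{R3} the row $(r^x[i])_{x\in X}$ has a right inverse over $E$, for $1\leq i\leq N-d+2$.
\end{enumerate}
The regular chains of length $N$ over $M_m(k)$ form a locally closed subset $Z_N(m)$ of an affine space. Block direct sums of regular chains are regular. Deleting the first or the last term gives two \emph{truncation} maps $Z_{N+1}(m)\to Z_N(m)$.

\begin{lemma}\label{lem:exist}
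There is $m_0\geq1$ with the following property. For every multiple $m$ of $m_0$ and every $N\geq0$, the variety $Z_N(m)$ is non-empty and irreducible, and each truncation identifies $Z_{N+1}(m)$ with an open subset of a vector bundle over $Z_N(m)$.
\end{lemma}

\begin{proof}
To prolong a regular chain of length $N$ by a term $P_{N+1}$, we must satisfy some open conditions and, if $N\geq d-1$, the equation
\[
\sum_{x\in X}r^x[N-d+2]\,P_{N+1}(x)=0 .
\]
By \ref{R3} the left hand side is a surjective linear function of $P_{N+1}$. So the solutions form a vector bundle over $Z_N(m)$. The other truncation is dealt with dually, using \ref{R2}. Hence the truncations are open maps. As $Z_0(m)$ is a point, every non-empty $Z_N(m)$ is irreducible. In view of direct sums, it remains to find one $m$ for which no $Z_N(m)$ is empty.

Write $r=\sum_{x,y\in X}xT_{xy}y$. If the matrix $T=(T_{xy})$ had inner rank at most one, say $T_{xy}=p_xq_y$, then $r=(\sum xp_x)(\sum q_yy)$ would be reducible. So by \ref{D1} some substitution $X\to M_m(k)$ takes $T$ to a matrix $T'$ of rank at least $2m$. Use this substitution for each of $P_2,\dots,P_{d-1}$. Regard $P_1$ as a block row and $P_d$ as a block column. Choose $P_d$ so that $T'P_d$ has rank $m$. The column space of $T'P_d$ has codimension at least $m$ in that of $T'$, so we can choose $P_1$ such that $P_1T'P_d=0$ and $P_1T'$ has rank $m$.

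Let $W$ be the set of chains of length $d$ with $r[1]=0$ for which the row $(r^x[1])_x$ and the column $(r_x[2])_x$ have rank $m$. We have just shown that $W\neq\varnothing$. Let $\mathbb A$ be the affine space of all chains of length $d-1$. As in the first paragraph, $W$ is open in a vector bundle over the open subset of $\mathbb A$ defined by \ref{R3}, and also in a vector bundle over the open subset defined by \ref{R2}. Thus $W$ is irreducible and both truncations $W\to\mathbb A$ are open. The two subsets of $\mathbb A$ are non-empty, so their intersection $Z_{d-1}(m)$ is dense and open. Its two preimages in $W$ are therefore non-empty and open, and so is their intersection, which is $Z_d(m)$.

Finally, suppose that $N\geq d$ and $Z_N(m)\neq\varnothing$. The final segments of length $d-1$ of members of $Z_N(m)$ form a non-empty open subset of $\mathbb A$. So do the initial segments of length $d-1$ of members of $Z_d(m)$. These subsets meet, and gluing two chains along a common segment gives a member of $Z_{N+1}(m)$.
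\end{proof}

From now on $m$ ranges over multiples of $m_0$. The main step is to show that regular chains satisfy no relations other than the consequences of $r$.

\begin{lemma}\label{lem:faithful}
Let $f\in F_N$. If $f[1]=0$ on $Z_N(m)$ for every $m$, then $f\in(r)$.
\end{lemma}

\begin{proof}
We use induction on $N$. If $N<d$, then $Z_N(m)$ is dense in the space of all chains. So $f[1]$ vanishes on all chains of scalar matrices, and $f=0$.

Let $N\geq d$ and put $J=N-d+1$. Truncations have dense image. So by induction each $g\in F_{N-1}\setminus(r)$ has $g[1]\neq0$ on some regular chain of length $N$. Since $F_{N-1}$ is finite dimensional, a finite direct sum of such chains is a regular chain $P$, over some $E=M_m(k)$, such that
\begin{equation}\label{eq:P}
g\in F_{N-1}\ \text{ and }\ g[1]=0\quad\Rightarrow\quad g\in(r).
\end{equation}
In the rest of the proof, square brackets refer to $P$.

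Identify $E\otimes E$ with $\operatorname{End}_k(E)$ by letting $a\otimes b$ act as $e\mapsto aeb$. Composition is then given by $(a\otimes b)\circ(a'\otimes b')=aa'\otimes b'b$. For homogeneous $g$, a position $i$ and a fixed letter $x$, put
\[
\partial_{i,x}g[j]=\sum_{\substack{uxv\in g\\ j+|u|=i}}u[j]\otimes v[i+1]\ \in E\otimes E .
\]
For an arbitrary chain $\delta$ of length $N$ over $E$, consider the chain with terms
$\left(\begin{smallmatrix}P_i&\delta_i\\0&P_i\end{smallmatrix}\right)$.
The value of $g$ at position $j$ on this chain has upper right entry
\[
\lambda_{g,j}(\delta)=\sum_{i,x}\big(\partial_{i,x}g[j]\big)\big(\delta_i(x)\big).
\]
The new chain satisfies \ref{R2} and \ref{R3}, because its diagonal does. So it is regular whenever $\lambda_{r,j}(\delta)=0$ for $1\leq j\leq J$, and in that case $\lambda_{f,1}(\delta)=0$ by hypothesis. By linear algebra, $\lambda_{f,1}=\sum_j\Lambda_j\circ\lambda_{r,j}$ for some $\Lambda_1,\dots,\Lambda_J\in E\otimes E$. That is,
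\begin{equation}\label{eq:mult}
\partial_{i,x}f[1]=\sum_{j=1}^J\Lambda_j\circ\partial_{i,x}r[j]\qquad(1\leq i\leq N,\ x\in X).
\end{equation}
Only the indices $j$ with $j\leq i\leq j+d-1$ contribute.

Let $U_l=\{g[1]\mid g\in F_l\}$. We claim that $\Lambda_i\in U_{i-1}\otimes E$ for $1\leq i\leq J$. Suppose this is known for all smaller indices. Then the left hand side of \eqref{eq:mult} lies in $U_{i-1}\otimes E$, and so do the summands with $j<i$. Hence so does the summand with $j=i$. Writing $\Lambda_i=\sum_s a_s\otimes b_s$, this says that
\[
\sum_s a_s\otimes r_x[i+1]\,b_s\in U_{i-1}\otimes E\qquad(x\in X).
\]
By \ref{R2} there are $c_x\in E$ with $\sum_xc_xr_x[i+1]=1$. Multiplying the second tensor factors on the left by $c_x$, and summing over $x$, proves the claim.

Now take $i=N$ in \eqref{eq:mult}. This gives
\[
f^x[1]\otimes1=\Lambda_J\circ(r^x[J]\otimes1)\qquad(x\in X).
\]
Choose a linear map $\tau:E\to k$ with $\tau(1)=1$. By the claim, $(\mathrm{id}\otimes\tau)(\Lambda_J)=g[1]$ for some $g\in F_{N-d}$. Applying $\mathrm{id}\otimes\tau$, we obtain $f^x[1]=g[1]\,r^x[J]=(gr^x)[1]$. By \eqref{eq:P}, each $f^x-gr^x$ lies in $(r)$. Therefore so does $f=gr+\sum_x(f^x-gr^x)x$.
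\end{proof}

To pass from matrices to a division ring we adapt Amitsur's proof that generic matrices generate a domain; see \cite{rowen}.

\begin{proof}[Proof of Proposition~\ref{prop:graded}]
Fix $m$. For each finite interval of $\Z$, consider the variety of regular chains over $M_m(k)$ indexed by that interval. By Lemma~\ref{lem:exist} these varieties are irreducible and restriction to a subinterval is dominant. So their function fields have a directed union $K_m$. The coordinate functions give matrices $P_i(x)\in M_m(K_m)$, for $i\in\Z$ and $x\in X$, with $r[i]=0$ for all $i$. Translation of indices induces a $k$-automorphism $\sigma$ with $\sigma(P_i(x))=P_{i+1}(x)$. Let $B_m$ be the $k$-algebra generated by all the $P_i(x)$.

We show that $B_m$ is a domain. Two non-zero elements $b,b'$ may be viewed as non-zero matrix-valued functions on a common $Z_N(m)$. Let $\Delta$ be a division algebra of dimension $m^2$ over its centre $K$, where $K\supseteq k$. For instance, take skew Laurent series over $k(y_1,\dots,y_m)$ with respect to a cyclic permutation of the $y_i$. The regular chains of length $N$ over $\Delta$ are the $K$-points of a $K$-variety $Z'$. Over an algebraic closure of $K$ the algebra $\Delta$ becomes a matrix algebra, so $Z'$ and $Z_N(m)$ become isomorphic. As in Lemma~\ref{lem:exist}, $Z'$ is obtained from a point by repeatedly taking open subsets of vector bundles. It is therefore rational over the infinite field $K$, and its $K$-points are dense. So there is a regular chain over $\Delta$ at which neither $b$ nor $b'$ vanishes. Then $bb'$ does not vanish there, and $bb'\neq0$.

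Being a ring of matrices over a field, $B_m$ satisfies a polynomial identity. By \ref{D3} it has an Ore division ring of fractions $D_m$, and $\sigma$ extends to $D_m$. Let $(D,\sigma)$ be a non-principal ultraproduct of the $(D_m,\sigma)$, where $m=j!\,m_0$ and $j\geq1$. The homomorphism $F\to D[t;\sigma]$ given by $x\mapsto P_1(x)t$ sends $f\in F_N$ to $f[1]t^N$, so it kills $r$. If $f\in F_N\setminus(r)$, then by Lemma~\ref{lem:faithful} we have $f[1]\neq0$ in $B_m$ for some $m$. Taking direct sums, the same holds for all multiples of $m$. Hence $f[1]\neq0$ in $D$.
\end{proof}

\section{Coherency for one-relator algebras}\label{sec:coh}

We return to an arbitrary field and arbitrary positive degrees, and allow $r$ to have terms of lower degree.

\begin{prop}\label{prop:filtered}
Let $r\in F$ have irreducible leading form $\bar r$. Then there exist $Q=D((t^{-1};\sigma))$ and a filtered homomorphism $\phi:F\to Q$ such that $\phi(r)=0$ and $\ker\bar\phi=(\bar r)$.
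\end{prop}

\begin{proof}
Let $d=\deg r$. We begin with three reductions.

Suppose that a single letter $x$ is one of the words of $\bar r$. For reasons of degree, $x$ occurs nowhere else in $r$. So $F/(r)$ and $F/(\bar r)$ are both free on $X\setminus\{x\}$. Embed this free algebra in a division ring $D$ by \ref{D2}, and take $\sigma=\mathrm{id}$. Put $\phi(y)=yt^{\deg y}$ for $y\neq x$, and define $\phi(x)$ by $\phi(r)=0$. This has the required properties. We may therefore assume that all words of $\bar r$ have length at least two.

Next, replace each letter $x$ of degree $w$ by a block $x_1\cdots x_w$ of new letters of degree one. This embeds $F$ in a free algebra $F'$. If $u,v$ are words of $F'$ and some word of $u\bar rv$ lies in $F$, then $u,v\in F$. Hence $F'\bar rF'\cap F=F\bar rF$. Also, $\bar r$ stays irreducible. For suppose that $\bar r=pq$ in $F'$, with both factors of positive degree. The words of $\bar r$ are precisely the products of a word of $p$ and a word of $q$. If every word of $p$ ends at the end of a block, then $p,q\in F$, which is impossible. If some word of $p$ ends in $x_i$, with $i<\deg x$, then all words of $q$ begin with $x_{i+1}$, and so all words of $p$ end in $x_i$. Then $\bar r=p_0xq_0$ with $p_0,q_0\in F$, which is again impossible. It is thus enough to prove the result for $F'$, and we may assume that all letters have degree one.

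Now $\bar r$ has a left factor of degree $l$ exactly when it has rank one as a tensor in $F_l\otimes F_{d-l}$. This is unaffected by extending $k$, so we may also assume that $k$ is algebraically closed.

Proposition~\ref{prop:graded}, applied to $\bar r$, gives a graded homomorphism $\phi_1:F\to D_1[t;\sigma]$ with kernel $(\bar r)$. For $f\in F_l$ write $\phi_1(f)=f[1]t^l$, and put $f[i]=\sigma^{i-1}(f[1])$ for $i\in\Z$. As $k$ is infinite, there are scalars $\varepsilon_x$ such that $p=\sum_x\varepsilon_x\bar r^{\,x}$ and $q=\sum_x\varepsilon_x\bar r_x$ are both non-zero. They have degree $d-1$, so they lie outside $(\bar r)$. Hence $p[i],q[i]\neq0$ for all $i$.

Suppose we have an extension $(D_j,\sigma)$ of $(D_1,\sigma)$ and a filtered homomorphism $\phi_j$ into $D_j((t^{-1};\sigma))$, with $\bar\phi_j=\phi_1$ and $\deg\phi_j(r)\leq d-j$. This is so for $j=1$. Let $c$ be the coefficient of $t^{d-j}$ in $\phi_j(r)$. For an element $z$ of an extension of $(D_j,\sigma)$, put
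\[
\phi_{j+1}(x)=\phi_j(x)+\varepsilon_xzt^{1-j}\qquad(x\in X).
\]
Then $\deg\phi_{j+1}(r)\leq d-j$, and the coefficient of $t^{d-j}$ is
\begin{equation}\label{eq:diff}
c+\sum_{uxv\in\bar r}\varepsilon_x\,u[1]\,\sigma^{|u|}(z)\,v\big[|u|+2-j\big]
=z\,q[2-j]+\mu\big(\sigma(z),\dots,\sigma^{d-2}(z)\big)+p[1]\,\sigma^{d-1}(z),
\end{equation}
for a certain $\mu\in D_j*_kk\la z_1,\dots,z_{d-2}\ra$. To make this vanish, extend $\sigma$ to an endomorphism of $H=D_j*_kk\la z_0,\dots,z_{d-2}\ra$ by
\[
\sigma(z_i)=z_{i+1}\quad(0\leq i<d-2),\qquad \sigma(z_{d-2})=-p[1]^{-1}\big(z_0\,q[2-j]+\mu\big).
\]
This is a composite of two automorphisms. The first applies $\sigma$ to $D_j$ and permutes the $z_i$ cyclically. The second fixes $D_j$ and $z_1,\dots,z_{d-2}$, and sends $z_0$ to $-p[1]^{-1}(z_0q[2-j]+\mu)$; it is invertible because $q[2-j]\neq0$. By \ref{D2}, $\sigma$ extends to an automorphism of a division ring $D_{j+1}\supseteq H$. With $z=z_0$ the expression \eqref{eq:diff} is zero, and so $\deg\phi_{j+1}(r)\leq d-j-1$.

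Let $D=\bigcup_jD_j$. The $\phi_j(x)$ converge coefficientwise to elements $\phi(x)$ of $D((t^{-1};\sigma))$. The resulting homomorphism satisfies $\bar\phi=\phi_1$ and $\phi(r)=0$.
\end{proof}

\begin{lemma}\label{lem:inj}
Let $r\in F$ have degree $d>0$, and let $R=F/(r)$. Let $\phi:F\to Q$ be a filtered homomorphism such that $\phi(r)=0$ and $\bar\phi(\bar r_x)\neq0$ for some $x\in X$. Then $\partial_{N,Q}$ is injective for every right $R$-module $N$.
\end{lemma}

\begin{proof}
Let $\xi=\sum_in_i\otimes q_i\neq0$, with the $n_i$ linearly independent over $k$. Put $e=\max_i\deg q_i+d-\deg x$. The component of $\partial_{N,Q}(\xi)$ at the letter $x$ is
\[
\sum_i\sum_{uxv\in r}n_iu\otimes\phi(v)q_i ,
\]
with $x$ fixed. Here $\deg v<d-\deg x$, unless $u$ is empty and $xv$ is a word of $\bar r$. So, modulo tensors whose second factor has degree less than $e$, the component equals $\sum_in_i\otimes\phi(\bar r_x)q_i$. Since $\phi(\bar r_x)$ has degree exactly $d-\deg x$, some $\phi(\bar r_x)q_i$ has degree $e$. Hence the component is non-zero.
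\end{proof}

\begin{thm}\label{thm:coh}
If $r\in F$ has irreducible leading form, then $R=F/(r)$ embeds in a division ring and is left and right coherent.
\end{thm}

\begin{proof}
Take $\phi:F\to Q$ as in Proposition~\ref{prop:filtered}. Represent a non-zero element of $R$ by a polynomial $f$ of least possible degree. Then $\bar f\notin(\bar r)$, for otherwise we could lower the degree by subtracting an element of $(r)$. So $\bar\phi(\bar f)\neq0$, and $\phi(f)\neq0$. Thus $R$ embeds in $Q$.

Some $\bar r_x$ is non-zero, and its degree is too small for it to lie in $(\bar r)$. So Lemma~\ref{lem:inj} applies. In particular $\partial_{R,R}$ is injective, being a restriction of $\partial_{R,Q}$. Applying $N\otimes_R-$ to \eqref{eq:res}, we see that every right $R$-module $N$ has a free resolution of length two, and that
\[
\Tor_2^R(N,Q)=\ker\partial_{N,Q}=0 .
\]

We finish as in \cite{JL}. Let $I$ be a finitely generated right ideal, and take an exact sequence $0\to K\to R^n\to I\to0$. Then $K$ is projective, since $R/I$ has projective dimension at most two. Also $\Tor_1^R(I,Q)=\Tor_2^R(R/I,Q)=0$. So $K\otimes_RQ$ embeds in $Q^n$ and has finite dimension over $Q$. Write $K$ as a direct summand of a free module $R^{(\Omega)}$. The finite dimensional subspace $K\otimes_RQ$ of $Q^{(\Omega)}$ is supported on a finite set $\Omega_0$ of coordinates. As $R\subseteq Q$, so is $K$. Hence $K$ is a direct summand of $R^{\Omega_0}$ and is finitely generated. Thus $R$ is right coherent. Left coherency follows by reversing all words.
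\end{proof}

\begin{cor}\label{cor:domain}
Let $r$ be homogeneous of positive degree. Then $F/(r)$ is a domain if and only if $r$ is irreducible, and in that case it is left and right coherent.
\end{cor}

\begin{proof}
If $r=pq$ with $p,q$ of positive degree, then $p$ and $q$ have smaller degree than $r$, so they are non-zero in $F/(r)$. The rest is Theorem~\ref{thm:coh}.
\end{proof}

For example, let $u,v$ be words of equal degree, with different first letters and different last letters. Then $u-v$ is irreducible, since in any factorisation one factor would be a multiple of a word. By \ref{ss:alg}, the monoid $\la X\mid u=v\ra$ is left and right coherent.

\begin{cor}\label{cor:lie}
Let $\mathfrak g$ be the Lie algebra over $k$ with generators $X$ and one defining relator $r\neq0$. Then $U(\mathfrak g)$ is left and right coherent. If $r$ is homogeneous, then every finitely generated graded subalgebra of $\mathfrak g$ is finitely presented.
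\end{cor}

\begin{proof}
The leading form $\bar r$ is a Lie element. So $F/(\bar r)$ is an enveloping algebra, and hence a domain. By Corollary~\ref{cor:domain}, $\bar r$ is irreducible, and Theorem~\ref{thm:coh} applies to $U(\mathfrak g)=F/(r)$.

Let $\mathfrak h$ be a finitely generated subalgebra, and let $I$ be the augmentation ideal of $U(\mathfrak h)$. As $U(\mathfrak g)$ is free over $U(\mathfrak h)$, the module $I\otimes_{U(\mathfrak h)}U(\mathfrak g)$ is a finitely generated right ideal of $U(\mathfrak g)$, and so is finitely presented. By faithful flatness $I$ is finitely presented. Therefore $H_2(\mathfrak h,k)=\Tor_1^{U(\mathfrak h)}(I,k)$ has finite dimension. When $\mathfrak h$ is positively graded, this dimension is the number of relations in a minimal homogeneous presentation.
\end{proof}

The method also covers many reducible relations.

\begin{prop}\label{prop:reducible}
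Let $r=fg$ be homogeneous, with $f$ irreducible and $g\notin(f)$. Then $R=F/(r)$ is right graded coherent.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:filtered} to $f$. Then $\phi(r)=0$, and $\bar\phi(r_x)=\bar\phi(f_x)\bar\phi(g)\neq0$ for some $x$. So Lemma~\ref{lem:inj} applies to $r$. Recall that a non-negatively graded projective $R$-module is free. Since \eqref{eq:res} splits on the right, $\ker\partial_{R,R}$ is such a module, and its tensor product with $Q$ is $\ker\partial_{R,Q}=0$. So $\partial_{R,R}$ is injective. Now argue as in Theorem~\ref{thm:coh}, for a right ideal with $n$ homogeneous generators. The module $K$ is graded and projective, hence free, and its rank is $\dim_Q(K\otimes_RQ)\leq n$.
\end{proof}

\section{One-relation monoids need not be weakly right coherent}\label{sec:counter}

By Proposition~\ref{prop:reducible}, right graded coherency can fail only for a relator $fg$ with $f$ irreducible and $g\in(f)$. We show that it does fail for $a(aba-bab)$. As in the two-relator examples recalled in \cite[Section 1]{pion}, an element is moved past a long word and then meets a zero divisor. Here one relation performs both tasks.

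\begin{thm}\label{thm:counter}
Let $M=\la a,b\mid aaba=abab\ra$ and $x=aba$. The right ideal $xM$ is not finitely presented, and neither is the homogeneous right ideal $x\,kM$ of $kM=k\la a,b\ra/(aaba-abab)$, for any field $k$.
\end{thm}

\begin{proof}
By \ref{ss:acts} and \ref{ss:alg}, it suffices to show that $\ann(x)$ is not finitely generated. The defining relation says that $xb=ax$, and also that $a\cdot bab=a\cdot aba$. As $x$ ends in $a$, for every $n\geq0$ we have
\[
x\cdot b^nbab=a^nx\cdot bab=a^nx\cdot aba=x\cdot b^naba .
\]
So $(b^{n+1}ab,\,b^naba)\in\ann(x)$. The word $b^{n+1}ab$ contains only one $a$, so it is equal in $M$ to no other word. In particular it differs from $b^naba$, and its left divisors are its prefixes.

The words equal in $M$ to $xb^l$ are the words $a^ibab^j$ with $i\geq1$, $j\geq0$ and $i+j=l+1$, since this set is closed under applying the relation in either direction. Only one of them begins with $aba$, namely $xb^l$. Therefore $xb^l=xw$ implies $w=b^l$.

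Suppose that $\ann(x)=\la Y\ra$, where $Y$ is finite and contains no pair $(c,c)$. Let $n$ exceed the lengths of all entries of $Y$. The $\la Y\ra$-class of $b^{n+1}ab$ is not a singleton, so there is a pair $(c,c')$ or $(c',c)$ in $Y$ with $c$ a left divisor of $b^{n+1}ab$. Then $c=b^l$ for some $l\geq0$. From $xc=xc'$ we get $c'=c$, a contradiction.
\end{proof}

\section{A cancellative forbidden configuration}\label{sec:canc}

We now turn to the question of \cite{BGR}. We use the annihilator congruence studied there to show that coherency forces certain divisibilities.

\begin{lemma}\label{lem:divide}
Let $S$ be right coherent and let $g,e\in S$. There is $K\geq0$ with the following property. If $n\geq0$ and $u,w\in S$ satisfy $g^{n+1}eu=ew$, and the elements $g^ieu$ $(i\geq0)$ are distinct, then $g^neu\in g^jeS$ for some $j$ with $0\leq j\leq K$.
\end{lemma}

\begin{proof}
Let $\rho=\la(1,g)\ra$. By \cite[Lemma 3.1]{BGR}, $a\,\rho\,b$ if and only if $g^ia=g^jb$ for some $i,j\geq0$. Take a finite generating set for $\ann(e\rho)$. Choose $K$ so that each of its pairs $(a,b)$ satisfies $g^iea=g^jeb$ with $i,j\leq K$. Since $(u,w)\in\ann(e\rho)$, there are elements $u=s_0,s_1,\dots,s_m=w$ with
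\[
g^{i_l}es_{l-1}=g^{j_l}es_l,\qquad 0\leq i_l,j_l\leq K\qquad(1\leq l\leq m).
\]
Put $h_0=0$ and $h_l=h_{l-1}+i_l-j_l$. By induction on $l$, if $H\geq0$ and $H\geq h_{l'}+K$ for all $l'<l$, then $H\geq h_l$ and
\begin{equation}\label{eq:height}
g^Heu=g^{H-h_l}es_l .
\end{equation}
For $l=m$ and large $H$ this reads $g^Heu=g^{H-h_m+n+1}eu$, so $h_m=n+1$. Now let $l$ be least such that $h_l\geq n-K$, and apply \eqref{eq:height} with $H=n$.
\end{proof}

We combine this with Malcev's quadrangle condition \cite{malcev}. Take letters $g,e,g',e'$ and $u_n,w_n,u'_n,w'_n$ for $n\geq1$. For each triple $\tau=(i,j,n)$ with $0\leq i,j<n$, take four more letters $p_\tau,q_\tau,x_\tau,y_\tau$, and put
\[
\alpha_\tau=e'(g')^i,\qquad\gamma_\tau=u'_ne'(g')^n,\qquad\beta_\tau=g^je,\qquad\delta_\tau=g^neu_n .
\]
Let $C$ be the monoid on all these letters with the following relations, for all $n$ and $\tau$:
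\begin{gather}
g^{n+1}eu_n=ew_n,\qquad u'_ne'(g')^{n+1}=w'_ne',\label{eq:C1}\\
\alpha_\tau x_\tau=p_\tau\beta_\tau,\qquad\gamma_\tau x_\tau=q_\tau\beta_\tau,\qquad\alpha_\tau y_\tau=p_\tau\delta_\tau.\label{eq:C2}
\end{gather}
The presentation is left-right symmetric. We omit the subscript $\tau$ when it is fixed.

\begin{lemma}\label{lem:C}
The monoid $C$ is cancellative. For each $n$ the elements $g^leu_n$ $(l\geq0)$ are distinct, and for each $\tau$ we have $\gamma_\tau y_\tau\neq q_\tau\delta_\tau$.
\end{lemma}

\begin{proof}
The word $q_\tau g^neu_n$ contains no side of a relation, which gives the last assertion. Let $G$ be the free group on $g,e,u_n,g',e',u'_n$ and new symbols $\xi_\tau$. There is a homomorphism $\theta:C\to G$ which fixes the first six kinds of letter, is given on $w_n,w'_n$ by solving \eqref{eq:C1}, and sends
\[
p\mapsto\alpha\xi,\qquad q\mapsto\gamma\xi,\qquad x\mapsto\xi\beta,\qquad y\mapsto\xi\delta .
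\]
This gives the second assertion.

Regard the letters as edges of a directed graph on the vertices $1,\dots,6$:
\begin{gather*}
u'_n,w'_n:1\to2,\quad e':2\to3,\quad g':3\to3,\quad g:4\to4,\quad e:4\to5,\quad u_n,w_n:5\to6,\\
q_\tau:1\to4,\quad p_\tau:2\to4,\quad x_\tau:3\to5,\quad y_\tau:3\to6 .
\end{gather*}
The two sides of each relation are non-empty paths with the same endpoints. We claim that two paths with the same endpoints and the same image under $\theta$ are equal in $C$, unless they run from $1$ to $6$.

A path within $\{4,5,6\}$ is equal in $C$ to one of $g^l$, $g^le$, $g^leu_n$, $u_n$, $w_n$. These have distinct images, so the claim holds for such paths. Dually it holds within $\{1,2,3\}$.

Any other path contains exactly one of the letters $p_\tau,q_\tau,x_\tau,y_\tau$. Its image is $\theta(a)\xi_\tau\theta(b)$, for a path $a$ ending at $3$ and a path $b$ starting at $4$. The image and the endpoints determine $\tau$, and determine $a$ and $b$ as elements of $C$. The path has one of four forms:
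\[
axb'\ \ (b=\beta b'),\qquad ay\ \ (b=\delta),\qquad a'pb\ \ (a=a'\alpha),\qquad qb\ \ (a=\gamma).
\]
Consider two paths with the same endpoints and image. If they have the same form, they are equal by the previous paragraph. The first two forms cannot occur together: as $0\leq j<n$, neither $\beta u_l=g^jeu_l$ nor $\beta w_l=g^{j+l+1}eu_l$ equals $\delta$. Dually, nor can the last two. In three of the four remaining cases the paths are equal by \eqref{eq:C2}. In the fourth they have the forms $ay$ and $qb$, and so run from $1$ to $6$. This proves the claim.

Now suppose that $cs=cs'$ in $C$, for a letter $c$ and words $s,s'$. Write $s=s_0s_1$, where $cs_0$ is the longest prefix of $cs$ that is a path, and write $s'=s'_0s'_1$ likewise. Relations act within maximal subpaths and preserve their endpoints. So $s_1=s'_1$ and $cs_0=cs'_0$ in $C$, and the possibly empty paths $s_0,s'_0$ have the same endpoints. They have the same image in $G$. They do not start at $1$, because no edge ends there. By the claim $s_0=s'_0$, and so $s=s'$. Thus $C$ is left cancellative, and by symmetry it is cancellative.
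\end{proof}

\begin{thm}\label{thm:C}
Let $S$ be a monoid containing $C$ as a subsemigroup. Then $S$ is not both left and right coherent. If $S$ is left cancellative then it is not right coherent, and if $S$ is right cancellative then it is not left coherent.
\end{thm}

\begin{proof}
Suppose that $S$ is right coherent. By Lemmas~\ref{lem:divide} and \ref{lem:C}, for every large $n$ there is $j<n$ with $g^neu_n\in g^jeS$.

If $S$ is also left coherent, then dually for every large $n$ there is $i<n$ with $u'_ne'(g')^n\in Se'(g')^i$. So for some $\tau$ there are $s,s'\in S$ with $\delta=\beta s$ and $\gamma=s'\alpha$. By \eqref{eq:C2},
\[
\gamma y=s'\alpha y=s'p\delta=s'p\beta s=s'\alpha xs=\gamma xs=q\beta s=q\delta,
\]
contrary to Lemma~\ref{lem:C}.

If instead $S$ is left cancellative, choose $\tau$ with $\delta=\beta s$ for some $s\in S$. Then $\alpha y=p\beta s=\alpha xs$, so $y=xs$, and again $\gamma y=q\beta s=q\delta$. The last assertion is dual.
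\end{proof}

Theorem~\ref{thm:C} is best possible, in that no cancellative monoid rules out coherency on one given side in all overmonoids. We show this using Baer--Levi semigroups.

\begin{prop}\label{prop:onesided}
Every right cancellative monoid embeds in a right coherent monoid. Dually, every left cancellative monoid embeds in a left coherent monoid.
\end{prop}

\begin{proof}
Let $S$ be right cancellative and let $\Omega=S\times\Lambda$, where $\Lambda$ is infinite and $|\Lambda|\geq|S|$. Call a subset of $\Omega$ \emph{large} if it has cardinality $|\Omega|$. By a \emph{half} of a large set we mean a large subset whose complement in that set is large. Let $I$ be the set of injections $\Omega\to\Omega$ whose image has large complement, and let $M=\operatorname{Sym}(\Omega)\cup I$. Maps are written on the right. Then $M$ is a monoid with ideal $I$, and $S$ embeds in $M$ by right multiplication on the first coordinate.

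For $a,b\in I$ the partial injection $a^{-1}b$ extends to a member of $I$, so $aM=I$. Hence the only non-empty right ideals of $M$ are $I$ and $M$.

We show that the act $I$ is finitely presented. Fix $a\in I$, and put $A=\Omega a$ and $B=\Omega\setminus A$. Then $\ann(a)$ consists of the pairs of maps which agree on $A$. Choose $p,q\in I$ which fix $A$ pointwise, and such that $Bp$ and $Bq$ are disjoint and $B\setminus(Bp\cup Bq)$ is large. We claim that $\ann(a)=\la(1,p),(p,q)\ra$.

Call $(u,v)\in\ann(a)$ \emph{separated} if $Bu\cap Bv=\varnothing$ and $\Omega\setminus(\Omega u\cup\Omega v)$ is large. In that case $p^{-1}u\cup q^{-1}v$ extends to some $s\in I$, and $(u,v)=(ps,qs)$. Now take any $(u,v)\in\ann(a)$. Using the pair $(1,p)$, we may assume that $u,v\in I$. Choose disjoint large sets $U\subseteq\Omega\setminus\Omega u$ and $U'\subseteq\Omega\setminus\Omega v$. Let $u'$ and $v'$ agree with $u$ on $A$, and map $B$ bijectively onto halves of $U$ and $U'$ respectively. Then $(u,u')$, $(u',v')$ and $(v',v)$ are separated, and the claim follows.

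Let $\rho=\la Y\ra$ with $Y$ finite. The non-empty subacts of $M/\rho$ are $M/\rho$ and the image of $I$. They are monogenic and form a chain. So by \ref{ss:acts} we need only show that the image of $I$ is finitely presented when it is a proper subact. In that case $I$ is a union of $\rho$-classes, so each pair in $Y$ consists of two units or of two elements of $I$. The restriction of $\rho$ to $I=aM$ is generated by the pairs of the second kind, together with the pairs $(ca,c'a)$ for $(c,c')$ of the first kind. Thus the image of $I$ is the quotient of a finitely presented act by a finitely generated congruence.
\end{proof}

Three questions remain open. We have not determined which relators $fg$, with $f$ irreducible and $g\in(f)$, define right graded coherent algebras. We do not know whether every graded one-relator algebra is graded coherent on at least one side; the algebra of Theorem~\ref{thm:counter} is left graded coherent, by the dual of Proposition~\ref{prop:reducible}. Finally, our presentation of $C$ is infinite, and we ask whether a finitely presented cancellative monoid can take its place in Theorem~\ref{thm:C}.

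\end{document}
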